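# The Saito–Takebe–Terajima conjecture and Painlevé connections in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito, Takebe and Terajima derived the Painlevé equations from eight explicit families of Okamoto–Painlevé pairs. They conjectured that the local cohomology group of "time directions" is one-dimensional. We prove this conjecture. For an arbitrary family of non-fibered pairs, we show that a direction carries a differential equation exactly when it fixes the projectivized periods, and we prove geometrically that every such equation has the Painlevé property. We then treat every even dimension: a nondegenerate conical symplectic deformation of an algebraic integrable system carries exactly one algebraic connection, which is flat, symplectic and has the Painlevé property.

## 1. Introduction

### 1.1 Setting

An *Okamoto–Painlevé pair* ("generalized rational" in [STT]) is a smooth complex projective rational surface $S$ with a divisor $Y=\sum m_iY_i\in|-K_S|$ such that $Y\cdot Y_i=0$ for all $i$. Put
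$$D=Y_{\rm red},\qquad U=S\setminus D,\qquad \mathcal T=\Theta_S(-\log D),$$
and let $\omega$ be a rational 2-form with divisor $-Y$.

The divisor $Y$ has the configuration of a Kodaira fibre [STT, §1]. If it is not reduced, its type is one of $\tilde D_4,\dots,\tilde D_8,\tilde E_6,\tilde E_7,\tilde E_8$, and $D$ is a normal crossing tree of $(-2)$-curves.

The pair is *non-fibered* if no multiple of $Y$ is a fibre of an elliptic fibration. Equivalently, $H^0(U,\mathcal O)=\mathbb C$ [STT, Prop. 1.3]. Coherent cohomology of varieties is algebraic unless stated otherwise.

### 1.2 Previous results

The main theorem of [STT], Theorem 6.1, concerns one explicit family for each of the eight non-reduced types. It lifts the vector field $\partial/\partial t$ to the family of open surfaces $U$, using that the Kodaira–Spencer class lies in $H^1_D(S,\mathcal T)$. That paper raises three problems.

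**The number of time directions.** For non-fibered pairs of these types, Terajima [Ter] proved $h^0(D,\mathcal T(D)|_D)=1$, so $\dim H^1_D(S,\mathcal T)\ge1$. Conjecture 3.1 of [STT] asserts equality. The best result I know is the partial answer of Saito and Terajima [ST]. For the reduced type $\tilde A_8$ the group vanishes [Ter]; compare the local Torelli theorem for anticanonical cycles [F]. Sakai [Sa] identified the Painlevé parameters with periods. Rains [R] constructed and counted continuous isomonodromy deformations, and related their existence to non-reducedness of an anticanonical curve.

**The Painlevé property.** Remark 6.1 of [STT] asks for an easy geometric proof. For the classical equations the property is known, by explicit estimates [Sh] or by the Riemann–Hilbert correspondence, as in [IIS]. Estimates near $D$ have been obtained chart by chart for individual equations [DJ, HJR].

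**Higher dimensions.** The introduction of [STT] suggests that the method should extend to higher dimension. The constructions I know with the Painlevé property rely on an associated linear problem [Si, Bo, BF, IIS]. The same is true of Komyo's recent Kodaira–Spencer derivation of the Garnier system [Kom]. At the formal level, Kaledin and Verbitsky [KV] showed that periods control symplectic deformations when the higher cohomology of $\mathcal O$ vanishes.

### 1.3 Results

**Theorem A.** *Let $(S,Y)$ be a non-fibered pair of any Kodaira type. Then $H^1(U,\Theta_U)\cong H^2(U,\mathbb C)/\mathbb C[\omega]$, and there is an exact sequence*
$$0\to H^1(S,\mathcal O(Y-D))\to H^1(S,\mathcal T)\xrightarrow{\rm res}H^1(U,\Theta_U)\to0 .$$
*If $Y$ is reduced, then $H^1_D(S,\mathcal T)=0$. Otherwise*
$$H^1_D(S,\mathcal T)=H^0(D,\mathcal T(D)|_D)\cong\mathbb C .$$
*In particular, Conjecture 3.1 of [STT] is true.*

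A *family* is a proper holomorphic submersion $\pi:\mathcal S\to B$ onto a connected complex manifold, with a divisor $\mathcal Y$, such that the fibres are non-fibered Okamoto–Painlevé pairs and $(\mathcal S,\mathcal Y)$ is, locally on $\mathcal S$, a product over $B$. Write $\mathcal D=\mathcal Y_{\rm red}$ and $\mathcal U=\mathcal S\setminus\mathcal D$.

Locally on $B$ there is a relative 2-form $\omega$ with divisor $-\mathcal Y$. Define the vertical field $X_H$ by $\iota_{X_H}\omega=d_\pi H$, and let $\nabla$ be the Gauss–Manin connection on $H^2(U_b,\mathbb C)$. A *lift* of a holomorphic vector field $\xi$ on $B$ is a holomorphic vector field on $\mathcal U$ that projects to $\xi$ and is meromorphic along $\mathcal D$.

**Theorem B.** *For every family and every $\xi$, the following are equivalent.*

1. *$\xi$ has a lift $v$.*
2. *The Kodaira–Spencer class $\rho_b(\xi)$ lies in $H^1_{D_b}(S_b,\mathcal T)$ for all $b$.*
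3. *$\nabla_\xi[\omega]\in\mathbb C[\omega]$ at every $b$.*

*The lift is unique, and it is algebraic if the family and $\xi$ are. If $Y$ is reduced, $v$ is holomorphic on $\mathcal S$ and tangent to $\mathcal D$. Otherwise, near each point of $\mathcal D$,*
$$v=\tilde\xi+c\,X_H,$$
*where $\tilde\xi$ is holomorphic and tangent to $\mathcal D$, $c$ is a local holomorphic function on $B$, and $1/H$ is a local equation of $\mathcal Y$.*

**Theorem C.** *Every lift has the Painlevé property, with the following uniform estimate. Let $\|s_{\mathcal Y}\|$ be the norm of the canonical section of $\mathcal O(\mathcal Y)$ in a smooth hermitian metric. Let $K\subset B$ be compact, and let $\gamma:[0,1]\to K$ satisfy $\dot\gamma=z(\tau)\xi$ with $z:[0,1]\to\mathbb C$ piecewise continuous. Then every solution of $\dot x=z(\tau)v$ starting in $U_{\gamma(0)}$ exists in $\mathcal U$ on all of $[0,1]$, and*
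$$\left|\log\frac{\|s_{\mathcal Y}(x(1))\|}{\|s_{\mathcal Y}(x(0))\|}\right|\le C_K\Big(1+\int_0^1|z|\,d\tau\Big),$$
*where $C_K$ is independent of the path and of the solution.*

For the classical equations the qualitative part of Theorem C is known. The proof here is the geometric one requested in [STT].

We turn to arbitrary dimension. Let $T_0$ be a smooth connected affine variety. Put $T=T_0\times\mathbb A^d$ with $d\ge0$, and $\mathcal B=T\times\mathbb A^1$. Let $\mathbb G_m$ act trivially on $T_0$, and with positive weights on the coordinates $z_1,\dots,z_d$ of $\mathbb A^d$ and $\lambda$ of $\mathbb A^1$.

Let $\mathcal M\to\mathcal B$ be a smooth equivariant morphism of relative dimension $2n$ from a quasi-projective $\mathbb G_m$-variety, with a relative symplectic form $\omega$. Put $M=\{\lambda=0\}$ and $\mathcal U=\{\lambda=1\}$. Assume:

* **(H1)** $\lim_{s\to0}s\cdot x$ exists for every $x\in\mathcal M$.
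* **(H2)** There is an equivariant projective surjective $T$-morphism $h:M\to A=T\times\mathbb A^n$ with connected fibres, whose components $h_1,\dots,h_n$ have positive weights and Poisson commute.
* **(H3)** For all $b\in\mathcal B$ we have $H^1(\mathcal M_b,\mathbb C)=0$ and $[\omega_b]=\lambda(b)\,\theta|_{\mathcal M_b}$, for a fixed $\theta\in H^2(\mathcal M,\mathbb C)$.
* **(H4)** $\int_F\theta^n\neq0$ for a general fibre $F$ of $h$.

**Theorem D.** *Under (H1)–(H4), every algebraic vector field on $T$ has exactly one algebraic lift to $\mathcal U$. These lifts form a flat connection preserving $\omega$. The connection has the Painlevé property: parallel transport along every piecewise $C^1$ path $\gamma$ in $T$ is defined on the whole fibre, and is a symplectic biholomorphism $\mathcal U_{\gamma(0)}\to\mathcal U_{\gamma(1)}$.*

Condition (H4) plays the role of "non-fibered". The hypotheses are modelled on moduli of $\lambda$-connections with fixed determinant, where $h$ is the Hitchin map and the connection is isomonodromy. The theorem assumes neither a moduli interpretation nor a Lax pair, and the vanishing of coherent cohomology that it needs is proved from the hypotheses.

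To my knowledge, Theorems A and B in this generality, and Theorem D, are new.

### 1.4 A standard formula

Let $\omega$ be a closed relative 2-form on a smooth family. Let $\xi_\mu$ be lifts of $\xi$ on the members of an open cover. By the Čech description of the Gauss–Manin connection [KO], $\nabla_\xi[\omega]$ is represented by the cocycle
$$c(\xi)=\big(L_{\xi_\mu}\omega,\ \iota_{\xi_\nu-\xi_\mu}\omega\big)\tag{1}$$
of the truncated relative de Rham complex $\Omega^{\ge1}$. We choose signs so that the coboundaries are the pairs $(d\alpha_\mu,\alpha_\nu-\alpha_\mu)$. The second component of (1) is the Kodaira–Spencer cocycle contracted with $\omega$.

## 2. Proof of Theorem A

Let $Z\ge0$ be a divisor supported on $D$. Then $h^0(S,\mathcal O(Z))=1$, because the pair is non-fibered. Also $h^2(\mathcal O(Z))=h^0(K_S-Z)=0$ and $K_S\cdot Z=0$. Riemann–Roch gives
$$h^1(S,\mathcal O(Z))=-Z^2/2.\tag{2}$$
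Taking the direct limit over $Z=mY$, we get
$$H^1(U,\mathcal O)=H^2(U,\mathcal O)=0.\tag{3}$$

The kernel of the intersection matrix of the $Y_i$ is spanned by $Y$, and $Y$ is nonzero in $H_2(S,\mathbb C)$. So the $Y_i$ are linearly independent, and $H^2(S,\mathbb C)\to H^2(D,\mathbb C)$ is onto. Hence $H^3_c(U,\mathbb C)=0$, and by duality
$$H^1(U,\mathbb C)=0.\tag{4}$$

The next fact is used in [STT, Prop. 2.1]. We give a proof that covers all types.

**Lemma 1.** *$[\omega]\ne0$ in $H^2(U,\mathbb C)$.*

*Proof.* Suppose $[\omega]=0$. By Grothendieck's comparison theorem and (3), $\omega=d\alpha$ for an algebraic 1-form $\alpha$ on $U$.

Work analytically, on a neighbourhood of $D$ that deformation retracts onto $D$. There $c_1(\mathcal O(Y))=0$, since $Y\cdot Y_i=0$ for all $i$. So $Y$ has local equations $f_\mu$ with $f_\nu/f_\mu=\exp\ell_{\mu\nu}$, where $\ell$ is an additive holomorphic cocycle.

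Let $P^p=\Omega_S^p(*D)/\Omega_S^p$, a sheaf supported on $D$. The identity
$$d(\ell_{\mu\nu}\alpha)=\ell_{\mu\nu}\,\omega+(d\log f_\nu-d\log f_\mu)\wedge\alpha$$
shows that $[\ell\omega]=d[\ell\alpha]$ in $H^1(P^2)$. The connecting maps $H^1(P^p)\to H^2(S,\Omega^p)$ commute with $d$, and $H^2(S,\Omega^1)=0$. Therefore $[\ell\omega]$ maps to zero in $H^2(S,\Omega^2)$.

That image is also the image of $\ell|_Y\in H^1(\mathcal O_Y)$ under the connecting map of
$$0\to\Omega^2_S\to\mathcal O_S\,\omega\to\mathcal O_Y\,\omega\to0 .$$
This map is injective, since $H^1(S,\mathcal O)=0$. Thus $\ell|_Y=0$, and $\mathcal O_Y(Y)$ is trivial. Using $H^1(S,\mathcal O)=0$ again gives $h^0(S,\mathcal O(Y))\ge2$, a contradiction. ∎

Take $Z=Y-D$. When $Y$ is non-reduced, also allow $Z=Y$. In each case, restriction to $U$ identifies the hypercohomology of
$$K_Z:\quad \mathcal O(Z)\xrightarrow{d}\Omega^1(\log D)(Z)\xrightarrow{d}\Omega^2(D+Z)$$
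with $H^*(U,\mathbb C)$. For normal crossings this is Deligne's theorem; see [EV, §2]. The residues of $d$ on $\mathcal O(Z)$ are not positive integers, as that theorem requires.

For the remaining types II, III and IV we have $Z=0$, and $D$ is a locally quasi-homogeneous free divisor. The statement is then the logarithmic comparison theorem [CNM], with logarithmic forms in K. Saito's sense.

Contraction with $\omega$ gives
$$\mathcal T\cong\Omega^1(\log D)(Y-D)=K^1_{Y-D},\qquad \mathcal T(D)\cong K^1_Y .$$

Let $G_Z=K_Z^{\ge1}$. The sequence $0\to G_Z\to K_Z\to\mathcal O(Z)\to0$ and (4) give $\mathbb H^1(G_Z)=0$ and
$$0\to H^1(\mathcal O(Z))\to\mathbb H^2(G_Z)\to H^2(U,\mathbb C)\to0.\tag{5}$$
Since $H^0(K_Z^2)=\mathbb C\omega$, we also have an exact sequence
$$0\to H^0(K_Z^1)\to\mathbb C\omega\to\mathbb H^2(G_Z)\to H^1(K^1_Z)\xrightarrow{d}H^1(K^2_Z).$$
By Lemma 1, $\mathbb C\omega$ injects into $H^2(U,\mathbb C)$. So $H^0(K^1_Z)=0$. Writing $V_Z$ for the kernel of the last arrow, we obtain from (5)
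$$0\to H^1(S,\mathcal O(Z))\to V_Z\to H^2(U,\mathbb C)/\mathbb C[\omega]\to0.\tag{6}$$

The same argument applies to $\Omega_U^\bullet$. By (3) and $\Omega^2_U\cong\mathcal O_U$, it gives
$$H^0(U,\Theta_U)=0,\qquad H^1(U,\Theta_U)\cong H^2(U,\mathbb C)/\mathbb C[\omega].\tag{7}$$
By naturality, the surjection in (6) is restriction to $U$.

For $Z=Y-D$ we have $K_Z^2=\Omega^2(Y)\cong\mathcal O_S$. So $H^1(K_Z^2)=0$ and $V_{Y-D}=H^1(S,\mathcal T)$. Thus (6) is the exact sequence of the theorem.

By (7) and the local cohomology sequence, $H^1_D(S,\mathcal T)=\ker({\rm res})$. By (2), its dimension is $-(Y-D)^2/2=-D^2/2$. This is $0$ if $D=Y$. Otherwise $D$ is a tree of $r$ curves of square $-2$, so $D^2=-2r+2(r-1)=-2$ and the dimension is $1$.

Finally, let $Y$ be non-reduced. The map $H^1(\mathcal T)\to H^1(\mathcal T(D))$ sends $V_{Y-D}$ into $V_Y$. By (2) and (6), $V_Y$ injects into $H^1(U,\Theta_U)$. Hence
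$$\ker({\rm res})=\ker\big(H^1(S,\mathcal T)\to H^1(S,\mathcal T(D))\big)=H^0(D,\mathcal T(D)|_D),\tag{8}$$
where the last equality uses $H^0(\mathcal T(D))=0$. ∎

## 3. Proof of Theorem B

Two lifts differ by a vertical field whose restriction to each $U_b$ is algebraic. By (7), lifts are unique. So local lifts glue, and we may assume that $B$ is a small polydisc.

Let $\mathcal T_\pi$ be the locally free sheaf of vertical fields tangent to $\mathcal D$. Choose local holomorphic lifts $\xi_\mu$ of $\xi$ on $\mathcal S$ that are tangent to $\mathcal D$.

**(2)⇔(3).** On a fibre, $c(\xi)$ is a cocycle of $G_{Y-D}$. Its image in $H^1(\mathcal T)$ is $\rho_b(\xi)$, and its image in $H^2(U_b,\mathbb C)$ is $\nabla_\xi[\omega]$. So ${\rm res}\,\rho_b(\xi)$ corresponds under (7) to $\nabla_\xi[\omega]$ modulo $[\omega]$.

**(1)⇒(2).** Near a given fibre, the fields $v-\xi_\mu$ are sections of $\mathcal T_\pi(N\mathcal D)$ for some $N$. So $\rho_b(\xi)$ dies in $H^1(S_b,\mathcal T(ND_b))$. By GAGA it dies in $H^1(U_b,\Theta)$.

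**(2)⇒(1).** Put $\mathcal E=\mathcal T_\pi$ in the reduced case, and $\mathcal E=\mathcal T_\pi(\mathcal D)$ otherwise. On every fibre $H^0(\mathcal E_b)=0$ by (7). Also $H^2(\mathcal E_b)=0$, because its Serre dual embeds in $H^0(U_b,\Omega^1)=0$. So $h^1(\mathcal E_b)$ is constant, and $R^1\pi_*\mathcal E$ is locally free and commutes with base change.

The cocycle $\xi_\nu-\xi_\mu$ defines a section of this bundle. The section vanishes at every point, by Theorem A and (8). Since $B$ is Stein, $\xi_\nu-\xi_\mu=u_\nu-u_\mu$ for local sections $u_\mu$ of $\mathcal E$. Then $v=\xi_\mu-u_\mu$ is a lift. For algebraic data, the same argument works over affine open subsets of $B$.

**The local form.** The reduced case is now clear, so let $Y$ be non-reduced. The bundle $\mathcal O_{\mathcal D}(\mathcal Y)$ has degree zero on every component of the tree $D_b$, so it is trivial on $D_b$. By Grauert's theorem, after shrinking $B$ it has a nowhere vanishing section.

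Lift this section locally to generators $H_\mu$ of $\mathcal O(\mathcal Y)$, viewed as meromorphic functions. Then $1/H_\mu$ is an equation of $\mathcal Y$, and
$$H_\mu/H_\nu=1\quad\text{on }\mathcal D.\tag{9}$$

We have $X_{H_\mu}\in\mathcal T_\pi(\mathcal D)$. By (9), $H_\mu-H_\nu\in\mathcal O(\mathcal Y-\mathcal D)$, so $X_{H_\mu}-X_{H_\nu}\in\mathcal T_\pi$. The polar parts of the $X_{H_\mu}$ therefore glue to a section $\sigma$ of $\mathcal T_\pi(\mathcal D)|_{\mathcal D}$. It vanishes nowhere, because $d_\pi\log H_\mu$ has nonzero residues.

The polar part of $v$ is another section of this sheaf. By Theorem A it is a multiple of $\sigma$ on each fibre. So it equals $c\,\sigma$ with $c\in\mathcal O(B)$. Thus
$$v=\tilde\xi_\mu+c\,X_{H_\mu},\tag{10}$$
with $\tilde\xi_\mu$ holomorphic and tangent to $\mathcal D$. ∎

## 4. Proof of Theorem C

It suffices to find a smooth function $\varphi:\mathcal U\to\mathbb R$ with two properties:

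* $\varphi+\log\|s_{\mathcal Y}\|$ extends continuously to $\mathcal S$;
* $v\varphi$ is bounded near every point of $\mathcal S$.

Indeed, $\pi$ is proper, so $|v\varphi|\le C$ over $K$. Along a solution,
$$|d\varphi/d\tau|=|2\operatorname{Re}(z\,v\varphi)|\le2C|z|.$$
The sublevel sets of $\varphi$ over $K$ are compact subsets of $\mathcal U$. So the solution extends to $[0,1]$ and satisfies the estimate.

Such functions can be glued by a partition of unity on $B$, because any two differ by a function continuous on $\mathcal S$. We may therefore shrink $B$. In the reduced case, $\varphi=-\log\|s_{\mathcal Y}\|$ works.

In the non-reduced case, cover $\mathcal S$ by the domains of the $H_\mu$ together with $\mathcal U$, on which we put $H_0=1$. For a subordinate partition of unity $\chi_\mu$, set
$$\varphi=\sum_\mu\chi_\mu\log|H_\mu| .$$
The first property is clear.

Near a point of $\mathcal D$, let $g$ be a reduced equation of $\mathcal D$, and fix a chart $\nu$ containing the point. By (9), $H_\mu/H_\nu=\exp(g\,a_\mu)$ with $a_\mu$ holomorphic. Hence
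$$\varphi=\log|H_\nu|+\sum_\mu\chi_\mu\operatorname{Re}(g\,a_\mu).$$
Three kinds of terms occur in $v\varphi$.

* Since $X_{H_\nu}H_\nu=0$, (10) gives $v(H_\nu)/H_\nu=\tilde\xi_\nu(H_\nu)/H_\nu$. This is holomorphic.
* The field $gv$ is holomorphic and tangent to $\mathcal D$. So $v(g\,a_\mu)$ is holomorphic.
* We have $v\chi_\mu=O(1/|g|)$ and $\operatorname{Re}(g\,a_\mu)=O(|g|)$. So their product is bounded.

Thus $v\varphi$ is locally bounded. ∎

**Remark.** The non-fibered hypothesis cannot be dropped. Take general polynomials $p,q$ of degrees 2 and 3, and consider the rational elliptic surfaces
$$y^2=x^3+(w-t)^2p(w)\,x+(w-t)^3q(w),\qquad 4p(t)^3+27q(t)^2\ne0 .$$
Let $Y_t$ be the $\tilde D_4$ fibre over $w=t$. The field
$$\partial_t-(w-t)^{-1}\big(x\partial_x+\tfrac32y\partial_y\big)$$
is a lift of $\partial_t$, regular off $\mathcal Y$. Its solutions have $w$ constant and $y=y_0(w-t)^{3/2}$, so they have movable branch points.

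## 5. Proof of Theorem D

In this section $\Omega^\bullet$ denotes forms on $\mathcal M$ relative to $\mathcal B$. A function has weight $m$ if $f(sx)=s^mf(x)$. Let $k$ be the weight of $\lambda$.

Regard $T_0$ as the fixed locus of $A$. The fixed locus of $\mathcal M$ is closed in $h^{-1}(T_0)$, so it is projective over $T_0$.

Let $A^\circ\subset A$ be the dense open set over which $h$ is smooth. The commuting fields $X_j=X_{h_j}$ frame the tangent bundle of each fibre $F$ over $A^\circ$. So $F$ is an abelian variety.

### Step 1. Weights

**Lemma 2.** *For an equivariant vector bundle $E$ on $\mathcal M$, the weights of $H^i(\mathcal M,E)$ are bounded below, and each weight space is a finite $\mathcal O(T_0)$-module.*

*Proof.* This is the standard local cohomology argument; compare [Tel]. By (H1) and [BB], $\mathcal M$ is stratified by the smooth attracting sets $Z$ of the components $P$ of the fixed locus, and the maps $Z\to P$ are affine. By quasi-projectivity, the strata can be ordered so that each is closed in the open set formed by it and its predecessors. It suffices to treat cohomology with supports in one stratum $Z$.

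Let $N$ be the normal bundle of $Z$. The only nonzero local cohomology sheaf of $E$ along $Z$ has an exhaustive filtration with quotients $E|_Z\otimes\det N\otimes\operatorname{Sym}^jN$. Push these forward to $P$ and filter by powers of the ideal of $P$. The quotients are
$$(E\otimes\det N\otimes\operatorname{Sym}^jN)|_P\otimes\operatorname{Sym}^lN_{P/Z}^\vee .$$
Both $N|_P$ and $N^\vee_{P/Z}$ have strictly positive weights. So the weights are bounded below, and each weight occurs for only finitely many $(j,l)$. Since $P$ is projective over $T_0$, the lemma follows. ∎

**Lemma 3.** *Let $\mathcal H^i=\mathbb H^i(\mathcal M,\Omega^\bullet)$. Then $\mathcal H^1=0$, and $\nabla_\xi[\omega]=\xi(\lambda)\,\theta$ in $\mathcal H^2$ for every vector field $\xi$ on $\mathcal B$.*

*Proof.* By the Hodge–de Rham spectral sequence, $\mathcal H^i$ satisfies the conclusions of Lemma 2. The commuting operators $\nabla_{\partial_\lambda}$ and $\nabla_{\partial_{z_j}}$ lower weights, so they are locally nilpotent. Taylor's formula then gives
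$$\mathcal H^i=\mathbb C[z,\lambda]\otimes\mathcal K^i,$$
where $\mathcal K^i$ is their common kernel.

Each weight space of $\mathcal K^i$ is a finite $\mathcal O(T_0)$-module with a connection, hence is projective. So $\mathcal H^i$ is projective over $\mathcal O(\mathcal B)$.

The Čech–de Rham complex is thus a bounded complex of flat modules with flat cohomology, and its cohomology commutes with base change. By (H3), $\mathcal H^1$ and the element $[\omega]-\lambda\theta\in\mathcal H^2$ vanish at every closed point. Hence they vanish. Finally, $\theta$ is horizontal, because it comes from the cohomology of the total space. ∎

### Step 2. The cohomology of $\mathcal O$

Let $(C,\delta)$ be a complex of $\mathbb C[\lambda]$-modules without $\lambda$-torsion. The Bockstein operator on $H^\bullet(C/\lambda C)$ is $\beta[a]=[\lambda^{-1}\delta a]$. It satisfies $\beta^2=0$ and kills the reduction of every cocycle of $C$.

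Suppose $\ker\beta=\operatorname{im}\beta$ in degree one. Then every 1-cocycle can be written as $a=\lambda^{-1}\delta f_0+\delta f_1+\lambda a'$. Consequently
$$\lambda a=\delta f+\lambda^2a',\qquad\text{with } f\in C^0 \text{ and } \delta a'=0.\tag{11}$$

Take for $C$ a Čech complex of $\mathcal O_{\mathcal M}$. Then $\beta$ is an $\mathcal O(T)$-linear graded derivation of $H^\bullet(M,\mathcal O)$, and $H^0(M,\mathcal O)=\mathcal O(A)$. We obtain a morphism of differential graded algebras
$$\Psi:\big(\Gamma(A,\Omega^\bullet_{A/T}),d\big)\to\big(H^\bullet(M,\mathcal O),\beta\big),\qquad dh_j\mapsto\beta h_j .$$

**Lemma 4.** *$\Psi$ is an isomorphism.*

Isomorphisms $R^ih_*\mathcal O\cong\Omega^i$ for Lagrangian fibrations are due to Matsushita [Ma]; see also [Sc]. We need this particular map, defined by a class that need not be Kähler. Its use below is modelled on the computation of the cohomology of a universal vector extension [L].

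*Proof.* The form $\omega^n$ trivializes the relative canonical bundle of $M\to T$. Grothendieck's trace for the projective morphism $h$ therefore gives an $\mathcal O_A$-linear map
$${\rm tr}:R^nh_*\mathcal O_M\to\Omega^n_{A/T}.$$
Over $A^\circ$ it is, up to a nonzero constant, multiplication by $\omega^n$ followed by integration along the fibres.

Let $\kappa\in H^1(M,\Theta_{M/T})$ be the Kodaira–Spencer class of $\partial_\lambda$, and put $\eta=\iota_\kappa\omega$. For functions $f$ we have $\beta f=\pm\kappa(f)$. Hence $\beta h_j=\pm\eta(X_j)$.

On a fibre $F$ over $A^\circ$, let $\sigma_j$ be the coframe dual to the $X_j$. Then
$$\eta|_F=\pm\sum_j\beta h_j\otimes\sigma_j\in H^1(F,\Omega_F^1),$$
and along $F$,
$$\omega^n=\pm n!\,\sigma_1\wedge\dots\wedge\sigma_n\wedge dh_1\wedge\dots\wedge dh_n .$$
So over $A^\circ$, the map ${\rm tr}\circ\Psi$ is multiplication by $\int_F\eta^n$, up to a nonzero constant.

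By Lemma 3, $\theta=\nabla_{\partial_\lambda}[\omega]$. By (1), $\theta|_F$ then has no $(0,2)$-part, and its $(1,1)$-part is $\pm\eta|_F$. Hence $\int_F\eta^n=\pm\int_F\theta^n$. The latter integral is constant on the connected set $A^\circ$, and is nonzero by (H4). Thus ${\rm tr}\circ\Psi$ is a nonzero scalar on all of $A$.

It follows that the map
$$R^ih_*\mathcal O_M\to\mathcal Hom(\Omega^{n-i}_{A/T},\Omega^n_{A/T})=\Omega^i_{A/T},\qquad a\mapsto\big(\gamma\mapsto{\rm tr}(a\cdot\Psi\gamma)\big),$$
is a left inverse of $\Psi$, up to a nonzero scalar. So $\Omega^i_{A/T}$ is a direct summand of $R^ih_*\mathcal O_M$. Both sheaves have rank $\binom ni$, so the complement is torsion.

By Kollár's theorem [Kol], the higher direct images of the canonical bundle of a smooth variety under a projective surjection are torsion-free. The canonical bundle of $M$ is pulled back from $T$, so $R^ih_*\mathcal O_M$ is torsion-free. The complement therefore vanishes. ∎

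By the polynomial Poincaré lemma, $\beta$ has kernel $\mathcal O(T)$ in degree zero and is exact in degree one. The first fact shows that multiplication by $\lambda$ is surjective on $H^0(\mathcal M,\mathcal O)/\mathcal O(\mathcal B)$. By (11), it is also surjective on $\lambda H^1(\mathcal M,\mathcal O)$. Both modules have weights bounded below, so both vanish:
$$H^0(\mathcal M,\mathcal O)=\mathcal O(\mathcal B),\qquad\lambda\,H^1(\mathcal M,\mathcal O)=0.\tag{12}$$
In particular $\mathcal H^0=\mathcal O(\mathcal B)$. By base change, all fibres $\mathcal M_b$ are connected.

### Step 3. Existence

Let $\xi$ be a vector field on $T$, extended to $\mathcal B$ with $\xi(\lambda)=0$. Choose lifts $\xi_\mu$ on an affine cover of $\mathcal M$. By Lemma 3, $c(\xi)$ maps to zero in $\mathcal H^2$. The exact sequence
$$H^1(\mathcal M,\mathcal O)\to\mathbb H^2(\mathcal M,\Omega^{\ge1})\to\mathcal H^2$$
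and (12) show that $\lambda\,c(\xi)$ is a coboundary $(d\alpha_\mu,\alpha_\nu-\alpha_\mu)$.

Write $\alpha_\mu=\iota_{u_\mu}\omega$ with $u_\mu$ vertical. The fields $\lambda\xi_\mu-u_\mu$ glue to a field $w_\xi$ on $\mathcal M$ such that
$$w_\xi\text{ lifts }\lambda\xi,\qquad L_{w_\xi}\omega=0.\tag{13}$$
Its restriction $v_\xi$ to $\mathcal U$ lifts $\xi$ and preserves $\omega$.

On $M$, the field $w_\xi$ is tangent to each fibre $M_t$ and is symplectic there. Since $H^1(M_t,\mathbb C)=0$, it is the Hamiltonian field of a regular function $H$ on $M_t$. This function is constant on the fibres of $h$, which are connected and projective. Therefore
$$w_\xi(h_j)=\pm X_j(H)=0\quad\text{on }M.\tag{14}$$

### Step 4. Uniqueness

**Lemma 5.** *$H^0(\mathcal M,\Omega^1)=0$.*

*Proof.* It suffices to show that every $\alpha\in H^0(\mathcal M,\Omega^1)$ is closed. For then $\alpha=df$ by Lemma 3, and $f\in\mathcal O(\mathcal B)$ by (12), so $\alpha=0$.

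Fix a general $t\in T$. Let $\mathcal M'$ be the preimage of $\{t\}\times\mathbb A^1$, a smooth connected variety. Choose a polydisc $\Delta\subset\{t\}\times\mathbb A^n$ contained in $A^\circ$, and put $V=h^{-1}(\Delta)$. On $V$, consider the $\lambda$-adic completions $\hat{\mathcal O}$ and $\hat\Omega^\bullet$ of the sheaves of holomorphic functions and relative holomorphic forms of $\mathcal M'$.

Let $C$ be the Čech complex of $\hat{\mathcal O}$ for a sufficiently fine Stein cover of $V$. It is $\lambda$-adically complete and has no $\lambda$-torsion, and $C/\lambda C$ computes $H^\bullet(V,\mathcal O^{\rm an})$.

By Lemma 4 and relative GAGA, this cohomology is the exterior algebra on the $\beta h_j$ over $\mathcal O^{\rm an}(\Delta)$. Since $\beta f=\pm\kappa(f)$, the operator $\beta$ is the de Rham differential of $\Delta$. Apply the Poincaré lemma and successive approximation in $\lambda$, using (11) in degree one. This gives
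$$H^0(C)=\mathbb C[[\lambda]],\qquad\lambda H^1(C)=0.\tag{15}$$

The space $V$ is homotopy equivalent to a real torus of dimension $2n$. Represent a basis of $H^1(V,\mathbb C)$ by locally constant cocycles $e_1,\dots,e_{2n}$. By (15), $\lambda e_i=\delta f_i$ with $f_i\in C^0$. The forms $\gamma_i=df_i$ are global closed sections of $\hat\Omega^1$.

The complex $\hat\Omega^\bullet$ resolves the constant sheaf $\mathbb C[[\lambda]]$, and $\gamma_i$ has class $\pm\lambda e_i$. So $\gamma_1\wedge\dots\wedge\gamma_{2n}$ has class $\pm\lambda^{2n}e_1\cdots e_{2n}\neq0$. By (15),
$$\gamma_1\wedge\dots\wedge\gamma_{2n}=c\,\omega^n\quad\text{with }0\ne c\in\mathbb C[[\lambda]].$$

Cramer's rule now gives $c\,\alpha=\sum c_i\gamma_i$, with $c_i\in H^0(V,\hat{\mathcal O})=\mathbb C[[\lambda]]$. Hence $c\,d\alpha=0$, so $d\alpha|_{\mathcal M'}$ vanishes to infinite order along $V$. It therefore vanishes on $\mathcal M'$. As $t$ was general, $d\alpha=0$. ∎

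Through $\omega$, Lemma 5 says that $\mathcal M$ has no nonzero vertical vector field.

A vertical algebraic field on $\mathcal U$ is a sum of eigenvectors for the group $\mu_k$ of $k$-th roots of unity. The action map $\mathbb G_m\times\mathcal U\to\{\lambda\ne0\}$ is a $\mu_k$-torsor. So each eigenvector extends to a homogeneous vertical field on $\{\lambda\neq0\}$. After multiplication by a power of $\lambda$ it extends to $\mathcal M$, and hence it is zero.

Thus $v_\xi$ is the only lift of $\xi$. Uniqueness also shows that $\xi\mapsto v_\xi$ is $\mathcal O(T)$-linear and preserves brackets. So it is a flat connection.

### Step 5. The Painlevé property

The module of vector fields on $T$ is generated by finitely many fields of weights $-e\le0$, namely fields on $T_0$ and the $\partial_{z_i}$. Let $\xi$ be one of these generators. By uniqueness, $w_\xi$ is homogeneous of weight $k-e$.

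Put $\mathcal M^*=\mathcal M\setminus h^{-1}(T_0)$. Since the weights are positive and $h$ is proper, $\mathcal M^*$ is exactly the set of points with no limit as $s\to\infty$.

We use Simpson's theorem [Si, Thm. 11.2]. It concerns a $\mathbb G_m$-scheme over a base on which the action is trivial. If there is a linearized relatively very ample bundle, the fixed locus is proper over the base, and all limits as $s\to0$ exist, then the open set of points with no limit at $\infty$ has a geometric quotient that is separated and proper over the base. Here the linearized bundle exists because $\mathcal M$ is smooth and quasi-projective. So $Q=\mathcal M^*/\mathbb G_m$ is proper over $T_0$.

The quotient map is open in the classical topology. Consequently:

$(*)$ For each compact $K\subset T_0$, there is a compact $L\subset\mathcal M^*$ such that $\mathbb C^*\cdot L$ contains the part of $\mathcal M^*$ over $K$.

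Cover $\mathcal M^*$ by finitely many invariant affine open sets. On each, extend $h_j$ from $M$ to a regular function of the same weight. Glue these extensions by a smooth partition of unity pulled back from $Q$. We obtain smooth homogeneous functions $\tilde h_j$ on $\mathcal M^*$ that equal $h_j$ on $M\cap\mathcal M^*$.

Let $m$ be a common multiple of the weights of $\lambda$, the $z_i$ and the $h_j$. Define
$$R=|\lambda|^{2m/k}+\sum_i|z_i|^{2m/{\rm wt}(z_i)}+\sum_j|\tilde h_j|^{2m/{\rm wt}(h_j)} .$$
This function is smooth and positive on $\mathcal M^*$, and $R(sx)=|s|^{2m}R(x)$. On $\mathcal U$ we have $R\ge1$. By $(*)$, every set $\{1\le R\le c\}$ is compact over $K$. Hence the sublevel sets of $R|_{\mathcal U}$ are compact over $K$.

By (13) and (14), $w_\xi$ is tangent to $M$ and kills $\lambda$, the $z_i$ and the $h_j$ there. So the smooth function $w_\xi R$ vanishes on the smooth hypersurface $\lambda=0$. It follows that
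$$\frac{|w_\xi R|}{|\lambda|\,R^{1-e/(2m)}},$$
defined where $\lambda\ne0$, is bounded near every point of $\mathcal M^*$. This function is $\mathbb C^*$-invariant, so by $(*)$ it is bounded over $K$. Setting $\lambda=1$ gives
$$|v_\xi R|\le C_K\,R^{1-e/(2m)}\le C_K\,R\qquad\text{on }\mathcal U\text{ over }K.$$

The velocity of a piecewise $C^1$ path $[0,1]\to T$ is a combination of the chosen generators with bounded coefficients. So $\log R$ has bounded derivative along every horizontal lift of the path. Such a lift stays in a compact subset of $\mathcal U$, and therefore exists along the whole path.

Parallel transport is holomorphic in the initial point, and it preserves $\omega$ by (13). Transport along the reversed path is its inverse. This proves Theorem D. ∎
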